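\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\dz}{\mathfrak{d}}
\newcommand{\pres}[1]{\langle{#1}\rangle}
\newcommand{\presm}[1]{\pres{#1}_{+}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the Helix Criterion for Finiteness of Automaton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a theorem of Akhavi, Klimann, Lombardy, Mairesse, and
Picantin: an invertible-reversible Mealy automaton generates a finite group if
and only if the helix graphs of its extension are unions of cycles of bounded
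length. We give a short proof. For necessity, we read a helix path as an
infinite word and observe that the shift permutes the orbit of this word. For
sufficiency, one power of one word bounds the exponent of the group, and we
conclude, as the original proof does, by the solution of the restricted
Burnside problem. Neither argument uses formal inverses, so the criterion also
holds for the automaton itself.
\end{abstract}

\section{Introduction}

\emph{Automaton groups} are generated by the states of invertible
letter-to-letter transducers. Very small transducers can generate intricate
groups (see~\cite{nek}), and it is already hard to tell whether the generated
group is finite. For automaton semigroups, this \emph{finiteness problem} is
undecidable~\cite{gil}.

More is known for invertible-reversible automata. First, finiteness is
decidable when there are two states or two letters~\cite{kli}. Second, it is
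equivalent to a uniform bound on the connected components of the powers of the
automaton~\cite{kps}. Third, Akhavi, Klimann, Lombardy, Mairesse, and Picantin
characterized it by the cycles of the \emph{helix graphs} of an extension
$\widetilde{\Ac}$ of the automaton~$\Ac$, in which states and letters have
formal inverses~\cite[Theorem~4.4]{aklmp}. This last theorem is our subject.
Helix graphs have been used again in~\cite{bk,dgkpr}, but we know of no proof
of the theorem other than the original one.

That proof obtains necessity in three stages. A periodic rectangle shows that
the smallest helix graph is a union of cycles, a cell-by-cell completion of
diagrams carries this to all orders, and a count bounds the lengths. For
sufficiency, it takes either an element of infinite order or a sequence of
elements of growing orders. It then chooses a word moved by each nontrivial
power, completes each of these words into a relation of the dual group by means
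of the inverse letters, and concatenates the results.

\smallskip

In this paper, the three stages are replaced by one observation: a shift maps a
finite orbit onto itself (Proposition~\ref{pr:shift}). This closes the cycles
and bounds their lengths at the same time, for all orders. In the other
direction, the case distinction, the family of witnesses, and the relations of
the dual group disappear: a power of an arbitrary word is enough
(Proposition~\ref{pr:power}). The resulting Theorem~\ref{th:main} contains the
original statement, and shows moreover that one may work with~$\Ac$ in place
of~$\widetilde{\Ac}$.

One ingredient is unchanged. As in~\cite{aklmp}, we pass from finite exponent
to finiteness by Zelmanov's solution of the restricted Burnside problem. It is
the only result quoted in the proof of Theorem~\ref{th:main}, and every step
concerning automata is proved here. Section~\ref{ss:burnside} discusses its
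role.

\section{Preliminaries}

\subsection{Mealy automaton}

A \emph{Mealy automaton} $\Ac=(A,\Sigma,\delta,\rho)$ consists of non-empty
finite sets $A$ of \emph{states} and $\Sigma$ of \emph{letters}, with maps
$\delta_i:A\to A$ for $i\in\Sigma$ and $\rho_x:\Sigma\to\Sigma$ for $x\in A$.
We identify it with its set of \emph{transitions} $x\xrightarrow{i|j}y$, where
$y=\delta_i(x)$ and $j=\rho_x(i)$. It is \emph{invertible} if the $\rho_x$ are
bijective, \emph{reversible} if the $\delta_i$ are bijective, and an
\emph{IR-automaton} if both hold.

The \emph{dual} $\dz(\Ac)$ and the \emph{inverse} $\Ac^{-1}$ are obtained by
rewriting each transition $x\xrightarrow{i|j}y$ as
\[
i\xrightarrow{x|y}j\qquad\text{and}\qquad x^{-1}\xrightarrow{j|i}y^{-1}
\]
respectively. The inverse is a Mealy automaton when $\Ac$ is invertible. An
IR-automaton is \emph{bireversible} if its inverse is reversible, that is, if a
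transition $x\xrightarrow{i|j}y$ is determined by $(y,j)$. The \emph{extension}
of an IR-automaton $\Ac$ is
\begin{equation}\label{eq:ext}
\widetilde{\Ac}=\Ac'\sqcup(\Ac')^{-1},\qquad\text{where}\quad
\Ac'=\dz\bigl(\dz(\Ac)\sqcup\dz(\Ac)^{-1}\bigr).
\end{equation}
Its transitions with source in $A$ and input in $\Sigma$ are exactly those
of~$\Ac$.

Draw a transition as a cross with $x$ on the west, $i$ on the north, $y$ on the
east, and $j$ on the south. Words $\bx\in A^*$ on the west and $\bu\in\Sigma^*$
on the north determine a rectangular \emph{cross-diagram}. We write
$\delta_\bu(\bx)$ for its east side and $\rho_\bx(\bu)$ for its south side.
Cutting a rectangle in two gives
\begin{align}
\rho_\bx(\bu\bv)&=\rho_\bx(\bu)\,\rho_{\delta_\bu(\bx)}(\bv),
 &\delta_{\bu\bv}&=\delta_\bv\circ\delta_\bu,\label{eq:row}\\
\delta_\bu(\bx\by)&=\delta_\bu(\bx)\,\delta_{\rho_\bx(\bu)}(\by),
 &\rho_{\bx\by}&=\rho_\by\circ\rho_\bx.\label{eq:col}
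\end{align}
The maps $\rho_\bx$ preserve lengths and prefixes. They therefore act on
right-infinite words, and the first formula of~\eqref{eq:row} holds for
infinite~$\bv$. If $\Ac$ is invertible, each $\rho_\bx$ permutes
each~$\Sigma^n$. If $\Ac$ is reversible, each $\delta_\bu$ permutes each~$A^n$.

\subsection{Helix graph}

For $k,l\geq1$, the \emph{helix graph} of order $(k,l)$ of $\Ac$ has nodes
$A^k\times\Sigma^l$, and an arc from each node to its image under the
\emph{helix map}
\[
h(\bx,\bu)=\bigl(\delta_\bu(\bx),\rho_\bx(\bu)\bigr).
\]
The dual has the same helix map, with the coordinates exchanged. The helix
graphs are unions of cycles of uniformly bounded length if and only if
$h^N=\id$ on $A^+\times\Sigma^+$ for some $N\geq1$.

When $\Ac$ is not bireversible, $\widetilde{\Ac}$ is only a set of transitions.
Its helix graphs are then understood to have an arc from (west, north) to
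(east, south) for every cross-diagram.

\subsection{Automaton (semi)group}

Set $\presm{\Ac}=\{\rho_\bx:\bx\in A^*\}$, a semigroup of transformations
of~$\Sigma^*$. For invertible $\Ac$, let $\pres{\Ac}$ be the group generated by
the $\rho_x$, $x\in A$. If these generators have finite order, their inverses
are positive powers, so that $\pres{\Ac}=\presm{\Ac}$. This applies in
particular when either of the two is finite.

The next fact is well known~\cite{aklmp,nek,sv}. We include the usual counting
argument in a short form.

\begin{lemma}\label{le:dual}
If $\presm{\Ac}$ is finite, then so is $\presm{\dz(\Ac)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:col}, the $k$-th letter of $\delta_\bu(x_1\cdots x_n)$ is
$\delta_{g(\bu)}(x_k)$, where $g=\rho_{x_1\cdots x_{k-1}}$. So $\delta_\bu$ is
determined by the map $(g,x)\mapsto\delta_{g(\bu)}(x)$ from the finite set
$\presm{\Ac}\times A$ to~$A$.
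\end{proof}

\section{Helix paths and finiteness}

\subsection{From a finite group to bounded cycles}

Concatenating the labels along a helix \emph{cycle} is a known way of producing
commuting words and periodic tilings, see~\cite{dgkpr}
and~\cite[Section~3.2]{bk}. We concatenate along an arbitrary helix
\emph{path}, in order to prove that it is a cycle. For other links between
finite orbits and periodic words, see~\cite{dfrw}.

\begin{proposition}\label{pr:shift}
Let $\Ac$ be an IR-automaton such that $G=\pres{\Ac}$ is finite. Then
$D=\pres{\dz(\Ac)}$ is finite, and every node of every helix graph of $\Ac$
lies on a cycle of length at most $\#G\cdot\#D$.
\end{proposition}

\begin{proof}
The group $D$ is finite by Lemma~\ref{le:dual}. Fix a node $(\bx,\bu)$ and set
\[
(\bx_t,\bu_t)=h^t(\bx,\bu),\qquad U=\bu_0\bu_1\bu_2\cdots.
\]
Let $\sigma$ be the shift that erases the first $|\bu|$ letters of an infinite
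word. On reading $\bu_t$, the word $\bx_t$ outputs $\bu_{t+1}$ and
becomes~$\bx_{t+1}$. Hence
\begin{equation}\label{eq:shift}
\rho_\bx(U)=\sigma(U).
\end{equation}
Together with~\eqref{eq:row}, this gives
\[
\sigma\bigl(\rho_\by(U)\bigr)=\rho_{\delta_\bu(\by)}\bigl(\rho_\bx(U)\bigr)
\qquad\text{for all }\by\in A^*.
\]
As $\by$ runs over $A^*$, so does $\delta_\bu(\by)$, by reversibility. Thus
$\rho_\by$ and $\rho_{\delta_\bu(\by)}\circ\rho_\bx$ both run over all of~$G$.
So $\sigma$ maps the finite orbit $G\cdot U$ onto itself, and therefore permutes
it. It follows that $\sigma^p(U)=U$ for some $1\leq p\leq\#G$, that is,
$\bu_{t+p}=\bu_t$ for all~$t\geq0$. Dually, there is $1\leq q\leq\#D$ with
$\bx_{t+q}=\bx_t$ for all~$t\geq0$. Hence $h^{pq}(\bx,\bu)=(\bx,\bu)$.
\end{proof}

In particular $h$ is injective on $A\times\Sigma$, so an IR-automaton
generating a finite group is bireversible. Theorem~4.2 and Corollary~4.3
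of~\cite{aklmp} are thus recovered along the way.

\subsection{From bounded cycles to finite exponent}

The idea of keeping the first coordinate fixed along a helix path comes
from~\cite{aklmp}, where it is achieved with words acting trivially on all
words of states. It is enough to keep it fixed for $N$ steps, and for this a
power suffices.

\begin{proposition}\label{pr:power}
Let $\Ac$ be a reversible Mealy automaton such that $h^N=\id$. Then
$\rho_\bx^N=\id$ for every $\bx\in A^+$.
\end{proposition}

\begin{proof}
Let $\bu\in\Sigma^+$. Since $\delta_\bu$ permutes the finite set $A^{N|\bx|}$,
some power $\bw=\bu^m$ with $m\geq1$ satisfies $\delta_\bw(\bx^N)=\bx^N$. Set
$\bw_t=\rho_\bx^t(\bw)$. By~\eqref{eq:col},
\[
\bx^N=\delta_\bw(\bx^N)
=\delta_{\bw_0}(\bx)\,\delta_{\bw_1}(\bx)\cdots\delta_{\bw_{N-1}}(\bx).
\]
Each factor on the right thus equals $\bx$, so $h(\bx,\bw_t)=(\bx,\bw_{t+1})$
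for $0\leq t<N$. Now $h^N=\id$ gives $\bw_N=\bw$. So $\rho_\bx^N$ fixes $\bw$,
and hence its prefix~$\bu$.
\end{proof}

\subsection{The necessary and sufficient condition}

The solution of the restricted Burnside problem is the following statement. It
is due to Zelmanov~\cite{ze1,ze2} for prime powers, and extends to all
exponents by the Hall--Higman reduction and the classification of finite simple
groups (see~\cite{vl}).

\begin{quote}
For all $m,N\geq1$, the finite groups that are generated by $m$ elements and
satisfy the law $g^N=1$ have bounded order.
\end{quote}

\noindent Let $R(m,N)$ be the largest such order. In the next theorem, the
equivalence of (i) and (ii) is~\cite[Theorem~4.4]{aklmp}.

\begin{theorem}\label{th:main}
For an IR-automaton $\Ac$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the group $\pres{\Ac}$ is finite;
\item[\rm(ii)] for some $K$, all the helix graphs of $\widetilde{\Ac}$ are
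unions of cycles of length at most~$K$;
\item[\rm(iii)] for some $K$, all the helix graphs of $\Ac$ are unions of
cycles of length at most~$K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Consider the class of IR-automata generating a finite
group. It is closed under $\Bc\mapsto\dz(\Bc)$ by Lemma~\ref{le:dual}. It is
also closed under $\Bc\mapsto\Bc\sqcup\Bc^{-1}$: the union is invertible, it
generates the same group as $\Bc$, and it is reversible because $\Bc$ is
bireversible by Proposition~\ref{pr:shift}. By~\eqref{eq:ext}, the class
contains $\widetilde{\Ac}$, to which Proposition~\ref{pr:shift} therefore
applies.

(ii)$\Rightarrow$(iii). In a helix graph of $\widetilde{\Ac}$, the only arc
leaving a node of $A^k\times\Sigma^l$ is its arc in the helix graph of~$\Ac$.
So a cycle through such a node is a cycle of the latter graph.

(iii)$\Rightarrow$(i). We have $h^N=\id$ for $N=K!$. By
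Proposition~\ref{pr:power}, every $g\in\presm{\Ac}$ satisfies $g^N=\id$, and
hence $\pres{\Ac}=\presm{\Ac}$. So for every $n$, the permutation group induced
by $\pres{\Ac}$ on $\Sigma^n$ has order at most $R(\#A,N)$. Any finitely many
distinct elements of $\pres{\Ac}$ remain distinct on $\Sigma^n$ for large~$n$.
Therefore
\begin{equation}\label{eq:bound}
\#\pres{\Ac}\leq R(\#A,N),
\end{equation}
and the group is finite.
\end{proof}

\subsection{The role of the restricted Burnside problem}\label{ss:burnside}

The proof is now complete. We add two remarks on its last step.

\paragraph{The bound is optimal.}
Let $F$ be a finite group with generators $g_1,\dots,g_m$, satisfying the law
$g^N=1$. Take $A=\{1,\dots,m\}$, $\Sigma=F$, $\delta_f=\id$, and
$\rho_k(f)=g_kf$. This IR-automaton generates~$F$, and its helix map
$h(\bx,\bu)=(\bx,\rho_\bx(\bu))$ satisfies $h^N=\id$. So~\eqref{eq:bound},
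which holds for every IR-automaton with $h^N=\id$, is attained. Moreover, any
proof that bounds $\#\pres{\Ac}$ in terms of $\#A$ and $N$ alone solves the
restricted Burnside problem. This does not rule out an elementary proof whose
bound depends on the alphabet too, but we have not found one in general.

\paragraph{Two letters or two states.}
In these cases, Identity~\eqref{eq:shift}, which holds in every Mealy
automaton, makes Zelmanov's theorem unnecessary. Let $\Ac$ be an IR-automaton
with $h^N=\id$, and suppose that $\rho_\bx(i^N)=i^{N-1}j$ for some $\bx\in A^+$
and $i,j\in\Sigma$. Along the helix path from $(\bx,i)$, we have
$\rho_\bx(\bu_0\cdots\bu_{t-1})=\bu_1\cdots\bu_t$ by~\eqref{eq:shift}. By
induction, $\bu_t=i$ for $t<N$, and $\bu_N=j$. But $\bu_N=\bu_0$, so $j=i$. On
the finite set $\Sigma^N$, the group and the semigroup have the same orbits.
Hence $\pres{\Ac}$ is not transitive on $\Sigma^N$ if $\#\Sigma\geq2$.

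Now it is an elementary fact that an infinite automaton group over two letters
is transitive on the words of each length~\cite{clas32}. So $\pres{\Ac}$ is
finite if $\#\Sigma=2$. The case $\#A=2$ follows by applying this to
$\dz(\Ac)$ and using Lemma~\ref{le:dual}.

\section{Conclusion}

The automata-theoretic content of the helix criterion comes down to two facts.
A helix path spells an infinite word whose shift lies in its own orbit, and a
suitable power of any word makes the helix map iterate a single group element
for as many steps as desired. Neither fact involves the extension, so the
criterion can be read on graphs with $2^{k+l}$ times fewer nodes at order
$(k,l)$. Whether Zelmanov's theorem can be avoided for all IR-automata is left
open. An elementary proof that no bireversible automaton generates an infinite
torsion group, a question discussed in~\cite{bk,kps}, would achieve this.

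\end{document}
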